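# Functions on determinantal singularities

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the Tjurina and Milnor numbers coincide for functions on a series of determinantal singularities of unbounded dimension and codimension. The series continues that of space curves and is given by minors of arbitrary order of $m\times(m+1)$-matrices. For $2\times2$-minors, the equality holds exactly in dimensions up to $m$. For curves, we find all the matrix types for which it holds. As a consequence we obtain, in every dimension, a class of isolated singularities which are not complete intersections and whose versal discriminants are Saito's free divisors.

## 1 Determinantal singularities

Let $E$ be the space of general, symmetric or skew-symmetric complex matrices of a fixed size. Let $V\subset E$ be the variety of matrices of rank at most $r$, where $r>0$, and $r$ is even in the skew case. It is normal and Cohen–Macaulay. Its ideal is generated by minors or Pfaffians, and its singular points are the matrices of rank less than $r$. We use the following notation:

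| type | coranks | $c=\operatorname{codim}_EV$ | $s=\operatorname{codim}_V\operatorname{Sing}V$ | $Y$ |
|---|---|---|---|---|
| general $m\times n$, $m\le n$ | $a=m-r,\ b=n-r$ | $ab$ | $a+b+1$ | $\mathbf P^a\times\mathbf P^b$ |
| symmetric $n\times n$ | $b=n-r$ | $b(b+1)/2$ | $b+1$ | quadratic Veronese $\mathbf P^b$ |
| skew $n\times n$ | $b=n-r$ | $b(b-1)/2$ | $2b+1$ | $Gr(2,b+2)$ |

Near a matrix of rank $\rho$, the pair $(E,V)$ is the product of a smooth germ and the similar pair with the sizes and $r$ reduced by $\rho$. This *reduction* does not change $a,b,c,s$. At a generic point of $\operatorname{Sing}V$ it yields the cone over $Y$, of dimension $s$.

General matrices with $n=m+1$ will be called *almost square*.

**Definition 1.1** *A* determinantal singularity *of dimension $d$, $1\le d<s$, is a germ $X=M^{-1}(V)$ given by a matrix-germ $M:(\mathbf C^{N},0)\to E$, $N=c+d$, such that $X$ has dimension $d$ and is smooth outside the origin.*

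The inequality $d<s$ means that a generic perturbation of $M$ smooths $X$. Throughout we assume that $c\ge2$ and $\operatorname{rank}M(0)<r$, since otherwise $X$ is a complete intersection. Space curves are the almost square case with $a=d=1$.

For a reduced Cohen–Macaulay subspace $W$ of a manifold, with ideal $I_W$ and canonical module $\omega_W$, we set
$$N_W=\operatorname{Hom}(I_W,\mathcal O_W),\qquad P_W=(I_W\otimes\omega_W)/\text{torsion}.$$
Since $\operatorname{End}\omega_W=\mathcal O_W$, we have $N_W=\operatorname{Hom}(P_W,\omega_W)$. We write MCM for maximal Cohen–Macaulay.

## 2 Functions and their discriminants

Let $f$ be a function-germ on $X$ with no critical points outside the origin.

**Definition 2.1** *The* Tjurina number *$\tau(X,f)$ is the dimension of the space of first order deformations*
$$T(X,f)=\operatorname{coker}\big(\mathcal O_X^N\to N_X\oplus\mathcal O_X\big),\qquad \xi\mapsto(\xi|_{I_X},\ \xi f),$$
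*where $\xi$ is an ambient vector field. The* Milnor number *$\mu(X,f)$ is the number of Morse critical points in a generic small perturbation of the pair $(M,f)$.*

For functions on complete intersections, $\tau=\mu$ [6]. Goryunov [7] conjectured the same for space curves. Mond and van Straten [12] proved it for all smoothable curves with $T^2=0$, and de Gregorio [8] gave a common treatment of the two cases.

To an almost square or skew matrix $p\in\operatorname{Sing}V$ we assign a number $d_0(p)$:

| type | rank of $p$ | $d_0(p)$ |
|---|---|---|
| almost square | $r-1$ | $a+1$ |
| almost square | at most $r-2$ | $\min(a+1,4)$ |
| skew | less than $r$ | $3$ |

For a determinantal singularity, $d_0$ stands for $d_0(M(0))$.

**Theorem 2.2** *Let $X$ be an almost square or skew determinantal singularity of dimension $d$, and $f$ any function on it as above.*

1. *If $d\le d_0$, then $\tau(X,f)=\mu(X,f)$.*
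2. *If $d>a+1$ in the almost square case, or $d=4$ in the skew case, then $\tau(X,f)>\mu(X,f)$.*

No quasi-homogeneity or genericity is assumed. For the $2\times2$-minors of an $m\times(m+1)$-matrix, the theorem says that $\tau=\mu$ if and only if $d\le m$. It makes no claim about skew matrices with $d\ge5$, or about almost square ones with $\operatorname{rank}M(0)\le r-2$ and $5\le d\le a+1$.

For curves the answer is complete.

**Theorem 2.3** *For a function on a determinantal curve of any of the three types, $\tau\ge\mu$. Equality holds if and only if the matrix is almost square or skew.*

A reduced hypersurface in a manifold is *a free divisor* if the vector fields tangent to it form a free module [13]. We consider two discriminants.

- The discriminant $D(X)$ lies in the miniversal base of $X$ and parametrises singular fibres.
- The discriminant $\Delta(X,f)$ lies in the miniversal base of $(X,f)$. It is the closure of the set where the fibre is smooth and the function has critical value zero.

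**Theorem 2.4** *Let $X$ be an almost square or skew determinantal singularity of dimension $d$.*

1. *All deformations of $X$ come from deformations of $M$, and the miniversal base is smooth.*
2. *If $d<d_0$, then $D(X)$ is a free divisor.*
3. *If $d\le d_0$, then $\Delta(X,f)$ is a free divisor for every $f$.*

Freeness of $D(X)$ is classical for complete intersections [11, 13], and van Straten [14] proved it for space curves. Buchweitz, Ebeling and von Bothmer [3] added further classes, all of dimension at most two, and left open how far their criterion reaches in higher dimensions. Theorem 2.4 gives free discriminants in every dimension $d$: take the $2\times2$-minors of $m\times(m+1)$-matrices with $m>d$.

The use of $I\otimes\omega$ in deformation theory is due to Herzog [9] and Buchweitz [2]. Criteria for deformations to be determinantal also go back to [2], see [5, §3.7]. Rigidity of $V$ is well known [5], and the depth of its normal module is studied in [10]. We claim no novelty for the assertions about $N_V$ in Proposition 3.2. The main new step is Proposition 3.3.

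## 3 Generic matrices

In this section the type is almost square ($b=a+1$) or skew ($b\ge3$). We use the Kempf–Lascoux–Weyman technique [15].

### 3.1 A resolution and its cohomology

In the almost square case write $E=A^*\otimes B^*$, with $\dim A=m$ and $\dim B=n$. Let $G$ be the product of the Grassmannians of $r$-dimensional quotients of $A$ and $B$. Denote the tautological quotients by $Q_A,Q_B$ and the kernels by $R_A,R_B$. Put
$$Z=\operatorname{Spec}_G\operatorname{Sym}(Q_A\otimes Q_B),\quad \mathcal N=R_A^*\otimes R_B^*,\quad K=(\det Q_A)^{-a}\otimes(\det Q_B)^{-b}.$$
In the skew case $E=\Lambda^2B^*$, there is one Grassmannian, and
$$Z=\operatorname{Spec}_G\operatorname{Sym}(\Lambda^2Q),\quad \mathcal N=\Lambda^2R^*,\quad K=(\det Q)^{-b-1}.$$

We pull all bundles back to $Z$. The projection $Z\to V$ is a resolution and an isomorphism over the smooth part of $V$, and $K$ is the canonical bundle of $Z$. The bundle $\mathcal N$ is a quotient of the trivial bundle $E$ and extends the normal bundle of the smooth part of $V$. Set
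$$F_j=\operatorname{Sym}^j\mathcal N^*\otimes\det\mathcal N^* .$$

Cohomology on $Z$ is computed on $G$ by means of the Cauchy formulas
$$\operatorname{Sym}(Q_A\otimes Q_B)=\bigoplus_\lambda S_\lambda Q_A\otimes S_\lambda Q_B,\qquad \operatorname{Sym}(\Lambda^2Q)=\bigoplus_{\lambda_{2i-1}=\lambda_{2i}}S_\lambda Q,$$
where $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$.

We also need Bott's theorem [15, §4.1]. To a bundle $S_\alpha Q_A\otimes S_\beta R_A$ associate the *sequence* $(\alpha\,|\,\beta)+(m-1,\dots,1,0)$. If the sequence has a repetition, the bundle has no cohomology. Otherwise it has exactly one non-zero cohomology group, whose degree is the number of inversions with respect to the decreasing order. This group is irreducible, and its highest weight is the sorted sequence minus $(m-1,\dots,0)$.

**Lemma 3.1**

1. *The bundles $\mathcal O$, $K$, $\mathcal N$ and $\mathcal N^*\otimes K$ have no higher cohomology on $Z$.*
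2. *For $0\le j\le d_0(0)-2$,*
$$H^q(Z,F_j)=0\ \text{ if } q>j,\qquad H^q(Z,F_j^*\otimes K)=0\ \text{ if } q>0 .$$

*Proof.* For $\mathcal O$ and $\mathcal N$ all the weights are dominant. For $K$ the claim is the Grauert–Riemenschneider theorem.

*Almost square case.* Put $\ell_i=\lambda_i+r-i$. The two sequences of the $\lambda$-summand of $\mathcal N^*\otimes K$ are
$$(\ell_1,\dots,\ell_r\,|\,a,a-2,\dots,0),\qquad(\ell_1,\dots,\ell_r\,|\,a+1,a-1,\dots,0).$$
If $\lambda_r\le a+1$, one of them has a repetition. Otherwise both are decreasing. This proves (1).

The bundle $F_j$ is the sum, over the partitions $\nu$ of $j$ with at most $a$ parts, of the bundles
$$S_\nu R_A\otimes S_\nu R_B\otimes(\det Q_A)^{-b}\otimes(\det Q_B)^{-a}.$$
Let $L=\{\nu_t+a-t:1\le t\le a\}$. The sequences are now
$$(\ell_1-1,\dots,\ell_r-1\,|\,L),\qquad(\ell_1+1,\dots,\ell_r+1\,|\,L+1,\,0).\tag{1}$$
Since $j<a$, we have $\nu_a=0$, so $0\in L$.

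Assume there are no repetitions. Then no $\ell_i$ and no $\ell_i-1$ is in $L$, and in particular $\ell_r\ge2$. Let $u_t$ be the number of the $\ell_i$ less than $\nu_t+a-t$. Each sequence has $\sum u_t$ inversions, so the cohomology is in degree $q=2\sum u_t$.

Exactly $\nu_t$ non-negative integers less than $\nu_t+a-t$ lie outside $L$. If $u_t>0$, they include $u_t$ of the $\ell_i$ and also $\ell_r-1$. Hence $\nu_t\ge u_t+1$ in that case. By the definition of $d_0$, either $r=1$ or $j\le2$, and either condition forces $u_t\le1$. Therefore $2u_t\le\nu_t$ for all $t$, and $q\le j$.

The summands of $F_j^*\otimes K$ are $S_\nu R_A^*\otimes S_\nu R_B^*\otimes\det Q_A\otimes(\det Q_B)^{-1}$. The $A$-weight of a $\lambda$-summand is always dominant. The $B$-weight is
$$(\lambda_1-1,\dots,\lambda_r-1\,|\,0,-\nu_a,\dots,-\nu_1).$$
It is dominant if $\lambda_r>0$ and gives a repetition if $\lambda_r=0$.

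*Skew case.* Here $\det\mathcal N^*=(\det Q)^{1-b}$ and $j\le1$. Each bundle in question is $\mathcal O$, $\Lambda^2R$ or $\Lambda^2R^*$, twisted by $(\det Q)^{-t}$ with $t\le b+1$. The respective $R$-parts of the sequence are
$$(b-1,\dots,0),\qquad(b,b-1,b-3,\dots,0),\qquad(b-1,\dots,2,0,-1).$$
Each contains $0$, and none skips two consecutive integers.

The last two entries of the $Q$-part are consecutive, the larger being $\lambda_r+b+1-t\ge0$. So either one of them is repeated, or the whole sequence is decreasing. Thus there is no higher cohomology. $\square$

### 3.2 The normal module

**Proposition 3.2** *The modules $N_V$ and $P_V$ are MCM, and $N_V$ is generated by the constant vector fields on $E$.*

*Proof.* By Lemma 3.1 and Grothendieck duality, $H^0(K)=\omega_V$, and $H^0(\mathcal N)$ and $H^0(\mathcal N^*\otimes K)$ are MCM. In particular they are reflexive. Comparing on the smooth part of $V$, we get $N_V=H^0(\mathcal N)$ and $P_V\subset H^0(\mathcal N^*\otimes K)$.

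Let $\kappa$ run through the partitions in the Cauchy formula, which label the irreducible summands of $\mathcal O_V$. Bott's theorem gives the following highest weights for $SL(A)\times SL(B)$, or for $SL(B)$:

| | $H^0(\mathcal N)$ | $H^0(\mathcal N^*\otimes K)$ |
|---|---|---|
| almost square | $(\kappa,0,\dots,0,-1)$ for both $A$ and $B$ | $(\kappa+2^r,1,0,\dots)$ for $A$, $(\kappa+1^r,1,0,\dots)$ for $B$ |
| skew | $(\kappa,0,\dots,0,-1,-1)$ | $(\kappa+1^r,1,1,0,\dots)$ |

Both modules are multiplicity-free and torsion-free. Multiplying a highest weight vector of the summand $\kappa=0$ by the highest weight vectors of $\mathcal O_V$, we obtain non-zero highest weight vectors of all the summands. So each module is generated by its summand $\kappa=0$.

For $N_V$, this summand is the image of $E$. For $H^0(\mathcal N^*\otimes K)$, it contains $dg\otimes\alpha\ne0$, where $g$ is the highest weight minor or Pfaffian generating $I_V$, and $\alpha$ is a highest weight vector of the lowest degree part of $\omega_V$. That part is $\Lambda^rA$ in the almost square case and the trivial representation in the skew case. Hence $P_V=H^0(\mathcal N^*\otimes K)$. $\square$

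Factoring out the torsion in $P_V$ is essential. For the $2\times2$-minors of a $3\times4$-matrix, $I_V\otimes\omega_V$ has $18\cdot3=54$ minimal generators while $P_V$ has $8\cdot6=48$. So $I_V\otimes\omega_V$ itself is not Cohen–Macaulay.

### 3.3 The universal Tjurina module

Fix $\varepsilon\in\{0,1\}$ and $k\ge0$, and put $H=\operatorname{Hom}(\mathbf C^{c+\varepsilon+k},E\oplus\mathbf C^\varepsilon)$. On $V\times H$, compose the tautological map with $E\to N_V$ and set
$$T_{k,\varepsilon}=\operatorname{coker}\big(\mathcal O^{c+\varepsilon+k}\to N_V\oplus\mathcal O^\varepsilon\big).$$
We say that $T_{k,\varepsilon}$ has the *expected depth* at a point if its depth there is at least $\dim(V\times H)-k-1$. The zero module has infinite depth. Having the expected depth is an open condition.

**Proposition 3.3** *Let $p\in\operatorname{Sing}V$ and $k<d_0(p)$. At each point of $\{p\}\times H$, the module $T_{k,\varepsilon}$ is zero or Cohen–Macaulay of codimension $k+1$.*

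*Proof.* Reduction at $p$ presents $T_{k,\varepsilon}$ as the pull-back, under a smooth morphism, of the similar module for smaller matrices. So we may take $p=0$.

Put $\mathcal N'=\mathcal N\oplus\mathcal O^\varepsilon$ and $c'=c+\varepsilon$. On $Z\times H$, consider the tautological map $\varphi:\mathcal O^{c'+k}\to\mathcal N'$, with kernel $\mathcal K$ and cokernel $\mathcal C$. Since $E\to\mathcal N$ is onto, $\varphi$ is locally a generic matrix. Hence $\mathcal C$ is Cohen–Macaulay of codimension $k+1$ and is resolved by the Buchsbaum–Rim complex [4, Theorem A2.10]:
$$B_0=\mathcal N',\quad B_1=\mathcal O^{c'+k},\quad B_{j+2}=\Lambda^{c'+1+j}\mathbf C^{c'+k}\otimes\operatorname{Sym}^j\mathcal N'^*\otimes\det\mathcal N^*\quad(0\le j<k).\tag{2}$$

The term $B_{j+2}$ is a sum of bundles $F_i$ with $i\le j\le d_0(0)-2$. By Lemma 3.1 it has no cohomology above degree $j$. It is the $j$th term of a left resolution of $\mathcal K$, so $\mathcal K$ has no higher cohomology. Neither have $B_0$ and $B_1$. It follows that
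$$H^0(\mathcal C)=T_{k,\varepsilon},\qquad H^q(\mathcal C)=0\quad(q>0).$$

The dual complex $B_\bullet^*\otimes K$ is a left resolution of $\mathcal C'=\mathcal Ext^{k+1}(\mathcal C,K)$. By Lemma 3.1 none of its terms has higher cohomology, so $\mathcal C'$ has none. Grothendieck duality for $Z\times H\to V\times H$ now gives
$$\mathbf R\operatorname{Hom}(T_{k,\varepsilon},\omega_{V\times H})=H^0(\mathcal C')[-k-1].$$
Thus $\operatorname{Ext}^i(T_{k,\varepsilon},\omega_{V\times H})=0$ for $i\ne k+1$, which is the assertion. $\square$

**Proposition 3.4** *Let $a+1\le k\le s-2$ in the almost square case, and $k=3$ in the skew case. Then $T_{k,1}$ does not have the expected depth at any point of $\operatorname{Sing}V\times H$.*

*Proof.* By openness it is enough to treat a generic point. By reduction we may take $V$ to be the cone over $Y=G$, and the point to be $(0,\varphi)$ with $\varphi$ generic. The last row of $\varphi$ is non-zero, so $T_{k,1}$ is locally a smooth pull-back of $T_{k,0}$. We therefore pass to $\varepsilon=0$.

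Assume that the depth is the expected one. A generic $\varphi:\mathcal O_Y^{c+k}\to\mathcal N$ degenerates in codimension at least $k+1$. So the restriction $T_\varphi$ of $T_{k,0}$ to $V\times\{\varphi\}$ has dimension at most $s-k-1$. It is then a quotient by a regular sequence, and $\operatorname{depth}T_\varphi\ge s-k-1$.

As $N_V$ is MCM, the kernel of $\mathcal O_V^{c+k}\to N_V$ has depth at least $s-k+1$. Writing $\mathcal K$ and $\mathcal C$ now for the kernel and cokernel of $\varphi$ on $Y$, we get
$$H^q(Y,\mathcal K(t))=0\qquad\text{for }1\le q\le s-k-1\text{ and all }t.\tag{3}$$
The complex (2) resolves $\mathcal C$ on $Y$. We use it to contradict (3).

*Skew case.* Take $t=b-3\ge0$. Then $B_4(t)=F_2(t)$ has the summand $S_{(2,2)}R\otimes(\det Q)^{-2}$. Its sequence
$$(b-1,b-2\,|\,b+1,b,b-3,\dots,0)$$
has four inversions and no repetition, so $H^4(B_4(t))\neq0$. By Lemma 3.1, $H^3(B_2(t))=H^4(B_3(t))=0$. Hence $H^2(\mathcal K(t))$ maps onto $H^4(B_4(t))$. This contradicts (3), because $s-4\ge3$.

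*Almost square case.* Take $t=0$, so that $r=1$ and $\ell_1=0$ in (1). There is no repetition exactly when $\nu_a\ge1$, and then the cohomology is in degree $2a$. Thus $F_j$ has cohomology in this degree only, and
$$H^{2a}(Y,F_j)=\bigoplus_{|\kappa|=j-a}S_{\kappa+1^a}A\otimes S_\kappa B,$$
where $\kappa$ has at most $a$ parts.

By Bott's theorem for $K$ with $r=a$, these are the graded pieces of the canonical module of the variety of $(a+1)\times(a+2)$-matrices of rank at most $a$. The dual of the Hilbert–Burch resolution of that variety gives
$$\sum_j h^{2a}(F_j)\,z^{j-a}=\frac{a+1-(a+2)z+z^{a+2}}{(1-z)^{c+s}} .$$
Put $l=k-1-a$, so that $0\le l\le a-1$ and $s-k=a+1-l$. The multiplicity of $F_j$ in $B_{j+2}$ is $\binom{c+k}{k-1-j}$. Therefore $(-1)^{k-1}\chi(\mathcal K)$ is the coefficient of $z^l$ in $(a+1-(a+2)z)/(1-z)^{a+1-l}$:
$$(-1)^{k-1}\chi(\mathcal K)=\binom al\Big(a+1-\frac{(a+2)\,l}{a}\Big)>0 .$$

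The resolution shows that $H^q(\mathcal K)=0$ for $q<2a-(k-1)=s-k-1$. For $q>s-k$ we have $H^q(\mathcal K)=H^{q-2}(\mathcal C)=0$, since the support of $\mathcal C$ has dimension at most $s-k-2$. As $s$ is even,
$$h^{s-k-1}(\mathcal K)-h^{s-k}(\mathcal K)=(-1)^{k-1}\chi(\mathcal K)>0 .$$
This contradicts (3). $\square$

## 4 Properties of functions on determinantal singularities

### 4.1 Tjurina number and Milnor number

**Lemma 4.1** *Let $\mathcal M$ be an almost square or skew matrix-germ on a manifold $U$. Assume that $W=\mathcal M^{-1}(V)$ is reduced of codimension $c$. Then the natural map $\mathcal M^*N_V\to N_W$ is an isomorphism.*

*Proof.* The equations of the graph of $\mathcal M$ form a regular sequence on $U\times V$ and cut out $W$. Hence $I_W=\mathcal M^*I_V$ and $\omega_W=\mathcal M^*\omega_V$. By Proposition 3.2, $\mathcal M^*P_V$ is MCM.

A local ring is regular if its quotient by a regular sequence is. So $\mathcal M$ sends smooth points of $W$ to smooth points of $V$. The surjection $I_W\otimes\omega_W\to\mathcal M^*P_V$ is therefore generically bijective, and $P_W=\mathcal M^*P_V$.

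Finally, on MCM modules $\operatorname{Hom}(-,\omega)$ commutes with reduction modulo a regular sequence [1, Proposition 3.3.3]. $\square$

*Proof of Theorem 2.2.* Let $S$ be the germ at zero of the space of affine maps $\mathbf C^N\to E\oplus\mathbf C$. Put $(\mathcal M,F)=(M,f)+\sigma$ for $\sigma\in S$, and $\mathcal X=\mathcal M^{-1}(V)\subset\mathbf C^N\times S$. By transversality, a generic member of this family is a Morse function on a smooth variety.

Take $k=d-1$ and $\varepsilon=1$. The jet map
$$J:\mathcal X\to V\times H,\qquad(x,\sigma)\mapsto\big(\mathcal M,\ d_x(\mathcal M,F)\big)\tag{4}$$
is a smooth morphism. Set $\mathcal T=J^*T_{d-1,1}$. By Lemma 4.1, the restriction of $\mathcal T$ to a fibre $X_\sigma$ is the sheaf of the spaces $T(X_\sigma,F_\sigma)$.

So $\mathcal T$ is a finite $\mathcal O_S$-module with $\tau$ minimal generators. Each Morse point contributes $1$ to its rank, which is thus $\mu$. Hence $\tau\ge\mu$, with equality if and only if $\mathcal T$ is free.

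Freeness means that $\operatorname{depth}\mathcal T=\dim S=\dim\mathcal X-d$. As $J$ is smooth, this says that $T_{d-1,1}$ has the expected depth at $J(0)$. Propositions 3.3 and 3.4 complete the proof. $\square$

**Example 4.2** Let $X\subset\mathbf C^9$ be given by the $2\times2$-minors of a generic linear $3\times4$-matrix, and let $f$ be a generic linear function. Here $d=d_0=3$.

The generic linear sections $Y_3,Y_2,Y_1$ of $\mathbf P^2\times\mathbf P^3$ are a $\mathbf P^1$-bundle over the plane, the plane blown up at six points, and a curve of genus $3$. Their Euler characteristics are $6$, $9$ and $-4$. The smoothing of $X$ is $Y_3\setminus Y_2$, and a regular level of $f$ on it is $Y_2\setminus Y_1$. So $\tau=\mu=13-(-3)=16$.

### 4.2 Curves

*Proof of Theorem 2.3.* Now $d=1$ and the type is arbitrary. The map in Definition 2.1 is an injection of torsion-free modules of the same rank. Applying $\operatorname{Hom}(-,\omega_X)$ to it, we get
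$$\tau=\dim\operatorname{coker}\big(P_X\oplus\omega_X\to\omega_X^N\big)=\dim\big((\Omega^1_X/\mathcal O_Xdf)\otimes\omega_X\big).$$

In the family of the previous proof, put $\mathcal Q=(\Omega^1_{\mathcal X/S}/\mathcal O_{\mathcal X}dF)\otimes\omega_{\mathcal X}$. This is a finite $\mathcal O_S$-module of rank $\mu$ with $\tau$ minimal generators. So $\tau\ge\mu$, with equality if and only if $\operatorname{depth}\mathcal Q=\dim\mathcal X-1$.

The sequence
$$0\to P_{\mathcal X}\oplus\omega_{\mathcal X}\to\omega_{\mathcal X}^N\to\mathcal Q\to0$$
is exact, since its first map is generically bijective and has a torsion-free source. Also, $\mathcal X$ is the product of $V$ and a smooth germ. Hence $\tau=\mu$ if and only if $P_V$ is MCM at $M(0)$. For almost square and skew matrices this holds by Proposition 3.2.

For the other types we show that $P_V$ is not MCM at any point of $\operatorname{Sing}V$. By openness and reduction, we may take $V$ to be the cone over $Y$. If $P_V$ were MCM, the exact sequence
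$$0\to P_V\to E^*\otimes\omega_V\to\Omega_V^1\otimes\omega_V\to0$$
would give $\operatorname{depth}(\Omega^1_V\otimes\omega_V)\ge s-1$. There are three cases.

*Square matrices, $a=b\ge2$.* Here $\omega_V\cong\mathcal O_V$. The degree zero part of $H^1(V\setminus0,\Omega^1)$ contains the cokernel of $H^0(\mathcal O_Y)\to H^1(\Omega^1_Y)=\mathbf C^2$, which is non-zero. So the depth is at most $2<s-1$.

*General matrices, $b\ge a+2$.* Here $\omega_V=\bigoplus_{t\ge0}H^0(\mathcal O_Y(b-a+t,t))$. The module $\Omega^1_V\otimes\omega_V$ starts in degree $t=1$. Its sections over $V\setminus0$ in degree $t=0$ contain $H^0(\Omega^1_Y(b-a,0))\neq0$. So the depth is at most $1<s-1$.

*Symmetric matrices, $b\ge2$.* Here $V=\mathbf C^{b+1}/\pm1$. The sections of $\Omega^1_V\otimes\omega_V$ over $V\setminus 0$ are the polynomial 1-forms on $\mathbf C^{b+1}$ of parity $b+1$. If $b+1$ is odd, the form $dx_1$ does not come from the module. If $b+1$ is even, the form $x_1dx_2-x_2dx_1$ does not. Again the depth is at most $1<s-1$. $\square$

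### 4.3 Discriminants as free divisors

*Proof of Theorem 2.4.* (1) By Proposition 3.2 and Lemma 4.1, $N_X$ is generated by $E$. So there are matrix-germs $M_i$ whose classes form a basis of $T^1_X$.

The family $\mathcal X\to S$ defined by $\mathcal M=M+\sum\sigma_iM_i$ is flat, as $\mathcal X$ is Cohen–Macaulay of the expected dimension. The inducing map from the smooth germ $S$ to the miniversal base is bijective on Zariski tangent spaces. Hence it is an isomorphism.

(2) We use the following result [3, Theorem 2.5].

*Let $\mathcal X\to S$ be versal, with $S$ smooth. Assume that the image of $\operatorname{Sing}\mathcal X$ has codimension at least two, and that the kernel of the Kodaira–Spencer map $\Theta_S\to T^1_{\mathcal X/S}$ is a free module. Then the discriminant is a free divisor.*

Take the family from (1). By versality, adding constant matrices as new parameters multiplies $\mathcal X$ by a smooth germ. The result is a product of $V$ and a smooth germ. So $\operatorname{Sing}\mathcal X$ has dimension $\dim S+d-s\le\dim S-2$.

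By Lemma 4.1, $T^1_{\mathcal X/S}$ is the pull-back of $T_{d,0}$ under the map
$$(\mathcal M,d_x\mathcal M):\mathbf C^N\times S\to E\times H .$$
Its support is finite over $S$. It does not dominate $S$, because $X$ is smoothable. So its dimension is at most $\dim S-1$.

Consider $T_{d,0}$ as a module on $\mathbf C^N\times S\times E\times H$. By Proposition 3.3 it is Cohen–Macaulay of dimension $\dim S-1+\dim(E\times H)$. The equations of the graph of $(\mathcal M,d_x\mathcal M)$ therefore form a regular sequence on it. Thus $T^1_{\mathcal X/S}$ has depth $\dim S-1$, that is, projective dimension one over $\mathcal O_S$. The Kodaira–Spencer map is onto, so its kernel is free, and the quoted theorem applies.

(3) We follow the scheme of [7, Theorem 3.3]. The class of $e_0=(0,1)$ in $T(X,f)$ is non-zero, since a vector field tangent to $X$ vanishes at the isolated singular point. Complete $e_0$ to a basis $e_0,\dots,e_{\tau-1}$ represented by pairs (matrix, function). Then
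$$(\mathcal M,F)=(M,f)+\sum\sigma_ie_i$$
is a miniversal deformation, with base $S=(\mathbf C^\tau,0)$.

Define $J$ by (4) and put $\mathcal T=J^*T_{d-1,1}$. This module is finite over $\mathcal O_S$. The graph argument of (2) shows that it has depth $\dim S$, so it is free of rank $\tau$. By Nakayama's lemma the map
$$\theta:\Theta_S\to\mathcal T,\qquad\partial_{\sigma_i}\mapsto e_i,$$
is an isomorphism.

A generic fibre $X_\sigma$ is smooth, since the family is also versal for $X$. At such a point, bijectivity of $\theta$ says that $F$ is a versal unfolding of the collection of critical points of $F_\sigma$. So Morse functions are dense. Near a Morse function with critical values $u_1,\dots,u_\tau$, the map $\theta$ is $\xi\mapsto(\xi u_1,\dots,\xi u_\tau)$. Thus the $u_j$ are local coordinates, and generically they are distinct.

Let $h\in\mathcal O_S$ be the determinant of multiplication by $F$ on $\mathcal T$. On the Morse locus, $h=\prod u_j$. It is a monic polynomial in $\sigma_0$ whose roots are generically simple, and the Morse locus is invariant under shifts of $\sigma_0$. Hence $h=0$ is a reduced equation of $\Delta(X,f)$.

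Set $\eta_i=\theta^{-1}(Fe_i)$. The determinant of the fields $\eta_0,\dots,\eta_{\tau-1}$ is $h$. We have $\eta_iu_j=u_j\,\partial u_j/\partial\sigma_i$, and so
$$\eta_ih=h\cdot\frac{\partial}{\partial\sigma_i}\operatorname{tr}(F|_{\mathcal T}).$$
The $\eta_i$ are therefore tangent to $\Delta(X,f)$. By Saito's criterion [13], tangent fields whose determinant is a reduced equation of a hypersurface freely generate all the fields tangent to it. $\square$
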